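\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}

\title{Non-uniqueness and generic uniqueness in law for stochastic wave equations with rough non-degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
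We study the one-dimensional wave equation with multiplicative space-time white noise, when the noise coefficient is a Borel function of the solution lying between two positive constants. We first show that the analogue of the Engelbert--Schmidt theorem is false. Uniqueness in law can fail for a scalar, autonomous coefficient that is smooth outside one point, with zero initial position and bounded initial velocity. Then we prove that, for a prevalent set of H\"older continuous initial data, the equation is well posed in law for all such coefficients at once, and the law depends continuously on the variance in the weak-$\ast$ topology. An averaging principle for rapidly oscillating coefficients follows.
\end{abstract}

\section{Introduction}

In this paper, we ask whether non-degeneracy of the noise, with no regularity at all, is enough to determine the law of the solution of a stochastic wave equation. We consider the problem
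\begin{equation}\label{swe}
\begin{cases}
\partial_t^2u(t,x)=\partial_x^2u(t,x)+\si(u(t,x))\,\dot W(t,x),\\[4pt]
u(0,\cdot)=u_0,\qquad \partial_tu(0,\cdot)=v_0,
\end{cases}
\end{equation}
on the circle $\T=\R/2\pi\Z$. Here $\dot W$ is a space-time white noise, and $\si:\R\to\R$ is a Borel function such that $0<\la\le\si^2\le\La$.

For the ordinary equation $dX=\si(X)\,dB$ the answer is positive for every initial condition, by the theorem of Engelbert and Schmidt \cite{ES}. In dimension $d\ge3$ it is negative, as shown by Nadirashvili \cite{Na}, but his example uses the anisotropy of the diffusion matrix, and a scalar coefficient has none. Equation \eqref{swe} is well posed when $\si$ is Lipschitz continuous \cite{CN,Wa}. Beyond that, the best general result we know is due to Han \cite{Han1}, who proves uniqueness in law for non-degenerate coefficients with H\"older exponent above $3/4$. For the heat equation he has recently reached every positive exponent \cite{Han2}, and some monotone coefficients with a jump are treated in \cite{Conc}. The counterexamples of \cite{MMP}, for the heat equation, and of \cite{GLMNS}, for second order ordinary equations, use coefficients that vanish. To our knowledge, the question was open for \eqref{swe}, and no well-posedness theory was available for discontinuous $\si$.

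We prove the following two statements.
\begin{enumerate}
\item[A.] There exist a function $\si$, smooth on $\R\setminus\{0\}$ and bounded between two positive constants, and a velocity $v_0\in L^\infty(\T)$, such that problem \eqref{swe} with $u_0=0$ has two martingale solutions. Their one-point distributions differ at arbitrarily small times.
\item[B.] For every $\gamma\in(0,1/5)$ there is a prevalent set of data in $C^\gamma\times C^{\gamma-1}$ for which \eqref{swe} is well posed in law, whatever the Borel function $\si$ with $\la\le\si^2\le\La$. For these data, the law is a continuous function of $\si^2$ in the weak-$\ast$ topology of $L^\infty(\R)$.
\end{enumerate}
Thus the answer to the question is negative, but the data responsible for this are exceptional.

The mechanism behind A is the finite speed of propagation. We choose $v_0$ so that the free wave takes prescribed constant values on a tree of small characteristic rectangles, which accumulate on the initial line. On each group of rectangles, the coefficient switches on a strong noise when the fluctuation arriving from the previous generation exceeds a threshold. That fluctuation is a sum of many independent terms, so the test is reliable, and both states, on and off, are transmitted through infinitely many generations. The use of redundancy and thresholds to transmit one bit through unreliable components goes back to von Neumann \cite{vN}. The two solutions are obtained by the usual scheme for rough coefficients: one regularizes, proves tightness, and controls the error by a bound that is uniform along the approximation (see e.g.\ \cite[Appendix A]{CZ} for rough drifts).

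The proof of B combines two ideas from the literature. The first is that averaging along an irregular path makes a rough function smooth. It is due to Catellier and Gubinelli \cite{CG}, and its formulation in terms of prevalence to Galeati and Gubinelli \cite{GG}. It was used for the drift of a wave equation in \cite{BHR}, and for multiplicative terms in \cite{BH,CH}. In our case the irregular path is the free wave itself. The second idea is to replace multiplication by $\si(u)$ with a non-local square root of the covariance, which is sensitive only to a negative Sobolev norm of $\si^2(u)$. Han \cite{Han2} does this with a weighted Haar factorization, and we use a Cholesky factorization in the trigonometric basis. We show that the two ideas together turn \eqref{swe} into a locally Lipschitz equation in $H^{1/4}$.

We would like to point out what we do not prove. In A, the ratio $\La/\la$ is large and $v_0$ is discontinuous. We do not decide what happens for general data when $\si$ is continuous, or for smooth data when $\si$ is Borel. We do not claim that the exponent $1/5$ in B is optimal.

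\medskip

The paper is organized as follows. Section \ref{sec2} contains the notations and the hypotheses. In Section \ref{sec3} we construct the velocity and the coefficient of the counterexample, and we state our results. Section \ref{sec4} is devoted to a-priori bounds and to the identification of limit points. Statement A is proved in Section \ref{sec5}. In Section \ref{sec6} we prove well-posedness under an irregularity condition on the free wave, and in Section \ref{sec7} we verify that condition for random perturbations of arbitrary data. Appendix \ref{appA} contains the estimate for the Cholesky factor.

\section{Notations and assumptions}\label{sec2}

We fix $T\ge1$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\T)$, by $H^s$ the Sobolev spaces on $\T$, and by $[\cdot]_\alpha$ the seminorm of the H\"older space $C^\alpha$. The letter $c$ stands for constants that may change from line to line.

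For $j\ge0$, let $\D_j$ be the partition of $[0,2\pi)$ into $2^j$ equal intervals, and let $P_j$ be the operator that averages a function on each of them. By Jensen's inequality,
\begin{equation}\label{poinc}
\|f-P_jf\|^2\le 2\sup_{|h|\le2\pi2^{-j}}\|f(\cdot+h)-f\|^2\le c\,2^{-j/2}\|f\|^2_{H^{1/4}}.
\end{equation}

For $0<\la\le\La$, we denote by $\A(\la,\La)$ the set of Borel functions $a:\R\to[\la,\La]$. The sign of $\si$ can be absorbed in the noise, so we always take $\si>0$.

\begin{Hypothesis}\label{h1}
\begin{enumerate}
\item We have $\si=\sqrt a$, with $a\in\A(\la,\La)$.
\item We have $u_0\in C(\T)$ and $v_0=c_0+\psi'$, with $c_0\in\R$ and $\psi\in C(\T)$.
\end{enumerate}
\end{Hypothesis}

For $\gamma\in(0,1)$, we denote by $\mathcal X^\gamma$ the Banach space of the data $(u_0,v_0)$ as above with $u_0,\psi\in C^\gamma$. This is what we mean by $C^\gamma\times C^{\gamma-1}$. The free wave and the Green function are
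\[
w(t,x)=\frac{(u_0+\psi)(x+t)+(u_0-\psi)(x-t)}2+c_0t,\qquad
G_t(x)=\frac12\sum_{m\in\Z}\mathbf 1_{\{|x+2\pi m|<t\}}.
\]
A {\em martingale solution with variance $a$} consists of a stochastic basis, a cylindrical Wiener process $W$ in $L^2(\T)$, and an adapted continuous field $u=w+Z$ on $[0,T]\times\T$, such that
\begin{equation}\label{mild}
Z(t,x)=\int_0^t\!\!\int_\T G_{t-s}(x-y)\,\si(u(s,y))\,W(ds,dy).
\end{equation}
When $\si$ is Lipschitz continuous there is a unique strong solution, given by Picard iteration \cite{CN,Wa}.

Let $\{e_k\}_{k\ge0}$ be the real trigonometric basis of $L^2(\T)$, ordered so that $e_k$ has frequency $\nu_k=\lceil k/2\rceil$. We set $s_k(t)=\sin(\nu_kt)/\nu_k$ for $k\ge1$, and $s_0(t)=t$. The martingales $M^k_t:=\int_0^t\langle\si(u(s))e_k,dW_s\rangle$ have brackets
\begin{equation}\label{brack}
\langle M^k,M^l\rangle_t=\int_0^t\langle a(u(s)),e_ke_l\rangle\,ds,
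\end{equation}
and \eqref{mild} is equivalent to
\begin{equation}\label{modes}
\langle Z(t),e_k\rangle=\int_0^ts_k(t-r)\,dM^k_r=\int_0^t\cos(\nu_k(t-r))\,M^k_r\,dr,\qquad k\ge0.
\end{equation}

The next condition is used only for the uniqueness result.

\begin{Hypothesis}\label{h2}
There exist $\delta\in(0,1/4)$ and $\rho\in L^2(0,T)$ such that, for almost every $t$, the function $f=w(t,\cdot)$ satisfies
\begin{equation}\label{irr}
\left|\frac1{|I|}\int_Ib^{(i)}(f(x))\,dx\right|\le\rho(t)\,2^{ij\delta}\,\|b\|_\infty,\qquad i=1,2,
\end{equation}
for all $j\ge0$, $I\in\D_j$ and $b\in C_b^\infty(\R)$.
\end{Hypothesis}

\begin{Remark}\label{rem1}
Condition \eqref{irr} does not involve $\si$. It says that the first two derivatives of the occupation measure of $f$ on $I$ are finite measures, and it bounds their total variation. In particular, this occupation measure is absolutely continuous.
\end{Remark}

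\section{Preliminaries and statement of the main results}\label{sec3}

We first build the velocity and the coefficient of the counterexample. They depend on two parameters, a large integer $N$ and a number $K\ge4N$, which will be chosen in this order. We set
\begin{equation}\label{param}
R:=4N,\qquad L:=128R^4,\qquad\theta:=N^{1/4},\qquad\tau_k:=R^{-k},\quad k\in\Z.
\end{equation}

\subsection{A self-similar initial velocity}

We identify the point $(t,x)$ with the pair $(q,p)=(x-t,x+t)$, and with the interval $[q,p]$. The backward light cone of an interval $I\subseteq[0,1]$ is then
\[
\Delta(I):=\{(q,p)\,:\,q\le p,\ [q,p]\subseteq I\}.
\]
We use the measure $\mu:=\frac14\,dt\,dx=\frac18\,dq\,dp$, for which $\mu(\Delta(I))=|I|^2/16$.

Inside $(0,1)$ we fix pairwise disjoint closed intervals, ordered from left to right as
\[
J_1<\dots<J_{R^2}<I_1<\dots<I_N<J_1'<\dots<J'_{R^2},
\]
with $|I_j|=1/R$ and $|J_i|=|J_i'|=1/(4R^2)$. This is possible because their total length is $3/4$. We define
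\[
S:=\bigcup_{i=1}^{R^2}J_i\times J_i'.
\]
By \eqref{param},
\begin{equation}\label{areas}
L\,\mu(J_i\times J_i')=1,\qquad L\,\mu(S)=R^2.
\end{equation}
The order of the intervals has the following consequence:
\begin{equation}\label{causal}
z\in J_i\times J_i'\quad\Longrightarrow\quad
\bigcup_{j=1}^N\Delta(I_j)\subset\Delta(z),\qquad\Delta(z)\cap S\subseteq J_i\times J_i'.
\end{equation}
Indeed, if $\Delta(z)$ meets $J_l\times J_l'$, the left endpoints give $l\ge i$ and the right endpoints give $l\le i$.

Let $h_j$ be the increasing affine map of $[0,1]$ onto $I_j$. We choose real numbers $c_i$ and $d_j$ such that $1,c_1,\dots,c_{R^2},d_1,\dots,d_N$ are linearly independent over $\mathbb Q$. There is a unique continuous function $F$ on $[0,1]$ such that $F(0)=F(1)=0$,
\[
F=c_i\ \text{ on }J_i,\qquad F=c_i+1\ \text{ on }J_i',\qquad F\circ h_j=d_j+F/R,
\]
and $F$ is affine on each of the remaining intervals. It is the fixed point of a contraction of ratio $1/R$. On the remaining intervals the slopes are non-zero, because the values at the two endpoints are different. The rescaling on $I_j$ preserves slopes, so $F$ is Lipschitz continuous. We extend $F$ by zero to $\T$ and we take
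\begin{equation}\label{data}
u_0:=0,\qquad v_0:=2KF'\in L^\infty(\T),\qquad\text{so that}\qquad w=K\,(F(p)-F(q)).
\end{equation}

For a word $\om=(j_1,\dots,j_k)$ of length $|\om|=k\ge0$ in the letters $1,\dots,N$, we set
\[
h_\om:=h_{j_1}\circ\dots\circ h_{j_k},\qquad I_\om:=h_\om([0,1]),\qquad S_\om:=(h_\om\times h_\om)(S).
\]
We have $|I_\om|=\tau_k$ and
\begin{equation}\label{selfsim}
F\circ h_\om=d_\om+\tau_kF,\qquad d_\om:=\sum_{l=1}^k\tau_{l-1}\,d_{j_l}.
\end{equation}
In particular $w=K\tau_k$ on $S_\om$. These values are taken essentially nowhere else.

\begin{Lemma}\label{level}
For almost every $(q,p)\in\Delta([0,1])\setminus\bigcup_\om S_\om$, we have $F(p)-F(q)\notin\{\tau_k\}_{k\in\Z}$.
\end{Lemma}

\begin{proof}
The union of the intervals $I_\om$ with $|\om|=k$ has length $4^{-k}$. Hence almost every point of $[0,1]$ lies either in one of countably many intervals where $F$ is affine and non-constant, or in one of the plateaus $h_\om(J_i)$, $h_\om(J_i')$. If one of $p,q$ is of the first type, then for each value of the other one the condition $F(p)-F(q)\in\{\tau_k\}$ has only countably many solutions. These pairs form a null set.

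Now let $p$ and $q$ both lie in plateaus. On a plateau, $F$ equals $d_\om+\tau_{|\om|}(c_i+\iota)$, with $\iota\in\{0,1\}$. Assume that $F(p)-F(q)$ is rational. Comparing the coefficients of the numbers $c_i$, we see that the two plateaus have the same index $i$ and the same length $|\om|$. The coefficient of $d_j$ is $\sum_{l:\,j_l=j}\tau_{l-1}$, and it determines the set $\{l:j_l=j\}$. So the two words coincide. The difference is then positive only if $q\in h_\om(J_i)$ and $p\in h_\om(J_i')$, which means that $(q,p)\in S_\om$.
\end{proof}

\subsection{The coefficient and its approximations}

We fix two smooth functions $\chi,\chi^+:\R\to[0,1]$, both vanishing for $|y|\ge2N$, such that
\[
\chi(y)=0\ \text{ if }|y|\le\theta,\qquad\chi(y)=1\ \text{ if }2\theta\le|y|\le N,\qquad\chi^+(y)=1\ \text{ if }|y|\le N.
\]
We define
\begin{equation}\label{coef}
a(y):=1+L\sum_{k\in\Z}\chi(R^ky-K).
\end{equation}
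The $k$-th term is supported in the interval $\Gamma_k:=\tau_k\,[K-2N,K+2N]$. Since $\Gamma_k\subseteq\tau_k[K/2,3K/2]$, these intervals are disjoint. Thus $a\in\A(1,1+L)$, and $a$ is smooth on $\R\setminus\{0\}$.

For $n\ge0$ we introduce two approximations,
\begin{equation}\label{approx}
a_n^-(y):=1+L\sum_{k<n}\chi(R^ky-K),\qquad a_n^+(y):=a_n^-(y)+L\,\chi^+(R^ny-K).
\end{equation}
They belong to $\A(1,1+L)$, are Lipschitz continuous, and coincide with $a$ outside $[0,2K\tau_n]$. Both are equal to $1$ outside the set $\Gamma:=\bigcup_{k\in\Z}\Gamma_k$. We denote by $u_n^\pm$ the strong solutions with variance $a_n^\pm$ and data \eqref{data}.

\subsection{The main theorems}

\begin{Theorem}\label{thmA}
The parameters $N$ and $K$ can be chosen so that problem \eqref{swe}, with data \eqref{data} and variance \eqref{coef}, has two martingale solutions $u^+$ and $u^-$ such that
\[
\E\,|u^+(t_k,x_k)|^2\ge2\,\E\,|u^-(t_k,x_k)|^2>0,
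\]
for a sequence of points $(t_k,x_k)$ with $t_k\downarrow0$. The laws of $u^\pm$ are weak limit points of the laws of $u_n^\pm$ in $C([0,T]\times\T)$.
\end{Theorem}

\begin{Theorem}\label{thmB}
Under Hypotheses \ref{h1} and \ref{h2}, problem \eqref{swe} has a martingale solution, and its law is unique. Moreover, if $a_n\in\A(\la,\La)$ converges to $a$ weakly-$\ast$ in $L^\infty(\R)$, then the solutions with variance $a_n$ converge in law, in $C([0,T]\times\T)$, to the solution with variance $a$.
\end{Theorem}

We recall from \cite{HSY} that a Borel subset $\mathcal G$ of a Banach space is {\em prevalent} if there is a random vector $\Phi$ with tight law such that $\Pro(y+\Phi\in\mathcal G)=1$ for every $y$. Prevalent sets are dense.

\begin{Theorem}\label{thmC}
For every $\gamma\in(0,1/5)$, Hypothesis \ref{h2} holds for a prevalent set of data in $\mathcal X^\gamma$.
\end{Theorem}

Theorem \ref{thmB} contains the following averaging principle.

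\begin{Corollary}
Assume Hypotheses \ref{h1} and \ref{h2}, and suppose that $y^{-1}\int_0^ya(r)\,dr\to\bar a$ as $|y|\to\infty$. Then, as $\e\to0$, the solution with coefficient $\si(\cdot/\e)$ converges in law to the Gaussian solution with constant coefficient $\sqrt{\bar a}$.
\end{Corollary}

Indeed, the integrals of $a(\cdot/\e)$ over bounded intervals converge to those of $\bar a$, which gives weak-$\ast$ convergence. Notice that the limit involves the arithmetic mean of $a$. For $dX=\si(X/\e)\,dB$ with periodic $\si$, one finds the harmonic mean instead.

\section{Tightness}\label{sec4}

The bounds in this section hold for every martingale solution under Hypothesis \ref{h1}. They depend on the coefficient only through $\la$ and $\La$.

\subsection{Estimates for the solutions}

The squared $L^2$ distance between the kernels in \eqref{mild} at two points $(t,x)$ and $(t',x')$ is at most $c_T(|t-t'|+|x-x'|)$. The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion then give
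\begin{equation}\label{holder}
\E\,\|Z\|^p_{C^\alpha([0,T]\times\T)}\le c(\alpha,p,\La,T),\qquad\alpha<1/2,\quad p\ge1.
\end{equation}
We also need a small ball estimate. Its proof uses a standard self-similar barrier for extremal parabolic operators (compare \cite{AT}).

\begin{Lemma}\label{small}
Let $\kappa:=\la/\La$. For all $t\in(0,T]$, $x\in\T$, $y\in\R$ and $r>0$,
\[
\Pro\left(|u(t,x)-y|\le r\right)\le c_\La\,(r/t)^\kappa.
\]
\end{Lemma}

\begin{proof}
Since $2G_s$ is integer valued and $G_s$ has integral $s$, we have $g(s):=\|G_s\|^2\ge s/2$. For $s\in[0,t]$, we define
\[
\xi_s:=w(t,x)-y+\int_0^s\!\!\int_\T G_{t-s'}(x-x')\,\si(u(s',x'))\,W(ds',dx'),\qquad
v_s:=\frac{r^2}\La+\int_0^{t-s}g(s')\,ds'.
\]
Then $d\langle\xi\rangle_s=-\tilde a_s\,dv_s$, with $\tilde a_s\in[\la,\La]$. For every $\tilde a\in[\la,\La]$, the function $\Psi(v,\xi):=v^{-\kappa/2}\exp(-\xi^2/(2\La v))$ satisfies
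\[
\frac{\tilde a}2\,\partial_\xi^2\Psi=\frac{\tilde a}2\Big(\frac{\xi^2}{\La^2v^2}-\frac1{\La v}\Big)\Psi
\le\Big(\frac{\xi^2}{2\La v^2}-\frac\kappa{2v}\Big)\Psi=\partial_v\Psi.
\]
Hence $\Psi(v_s,\xi_s)$ is a bounded supermartingale, and its initial value is at most $(t^2/4)^{-\kappa/2}$. On the event $\{|\xi_t|\le r\}$, its final value is at least $e^{-1/2}(r^2/\La)^{-\kappa/2}$. As $\xi_t=u(t,x)-y$, the lemma follows.
\end{proof}

\subsection{Identification of the limit points}

\begin{Lemma}\label{closure}
Let $u_n=w+Z_n$ be martingale solutions with variances $a_n\in\A(\la,\La)$, and fix $\alpha<1/2$. Every subsequence has a further subsequence that can be realized on one probability space, in such a way that $Z_n$ converges almost surely in $C^\alpha([0,T]\times\T)$ to some $Z$. Set $u:=w+Z$. If $a\in\A(\la,\La)$ and, for almost every $t$ and every smooth $\varphi$,
\begin{equation}\label{ident}
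\lim_{n\to\infty}\langle a_n(u_n(t)),\varphi\rangle=\langle a(u(t)),\varphi\rangle\qquad\text{almost surely},
\end{equation}
then $u$ is a martingale solution with variance $a$.
\end{Lemma}

\begin{proof}
By \eqref{holder}, the laws of $Z_n$ are tight in the closure of the smooth functions in $C^\alpha$, which is separable. By \eqref{brack}, the laws of $M_n^k$ are tight in $C([0,T])$, for each $k$. We apply the Skorokhod theorem to $(Z_n,\{M_n^k\}_{k\ge0})$ and we denote the limit by $(Z,\{M^k\}_{k\ge0})$.

The processes $M_n^k$ and $M_n^kM_n^l-\int_0^\cdot\langle a_n(u_n(s)),e_ke_l\rangle\,ds$ are martingales, bounded in every $L^p$ uniformly in $n$. By \eqref{ident} and dominated convergence, the $M^k$ are martingales with brackets \eqref{brack}, in the filtration generated by the limit. They define a martingale measure $M$ with intensity $a(u)\,dt\,dx$. By L\'evy's theorem, $W:=\int\si(u)^{-1}dM$ is a cylindrical Wiener process. Finally, the last expression in \eqref{modes} passes to the limit.
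\end{proof}

\section{Two different limits}\label{sec5}

In this section we prove Theorem \ref{thmA}. The data are given by \eqref{data}, and we have $\la=1$ and $\La=1+L$.

For a solution with variance $\tilde a$ and a Borel set $D\subseteq\Delta([0,1])$, the random variable
\[
Y(D):=\frac12\int_D\sqrt{\tilde a(u)}\,dW
\]
is the final value of a continuous martingale, whose total quadratic variation is
\begin{equation}\label{qv}
\langle Y(D)\rangle=\int_D\tilde a(u)\,d\mu.
\end{equation}
For $z\in\Delta([0,1])$, equation \eqref{mild} reads $Z(z)=Y(\Delta(z))$. Each triangle splits into disjoint pieces,
\begin{equation}\label{split}
\Delta(I_\om)=S_\om\cup D_\om\cup\bigcup_{j=1}^N\Delta(I_{\om j}),
\end{equation}
and this identity defines $D_\om$.

\subsection{Estimates outside the rectangles}

We first show that, for large $K$, the strong noise is rarely active on $D_\om$.

\begin{Lemma}\label{stray}
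For every $N$ and $\e>0$ there exists $K\ge4N$ such that every martingale solution with variance in $\A(1,1+L)$ satisfies
\[
\int_{D_\om}\Pro(u(z)\in\Gamma)\,\mu(dz)\le\e\,\tau_{|\om|}^2,\qquad\text{for all words }\om.
\]
\end{Lemma}

\begin{proof}
Let $k=|\om|$ and $z=(h_\om(q),h_\om(p))$, with $(q,p)\in D_\emptyset$ and $q<p$. Thanks to \eqref{selfsim},
\[
U:=u(z)/\tau_k=Kf+\zeta,\qquad f:=F(p)-F(q),\qquad\E\,\zeta^2\le\La/16.
\]
Since $R\,\Gamma=\Gamma$, we have $u(z)\in\Gamma$ if and only if $U\in\Gamma$. The set $D_\emptyset$ meets none of the sets $S_{\om'}$. So, by Lemma \ref{level}, we can assume that $f\notin\{\tau_l\}_{l\in\Z}$.

Suppose first that $f\ne0$. We have
\[
\Gamma/K=\bigcup_{l\in\Z}\tau_l\,[1-2N/K,\,1+2N/K].
\]
Hence $\text{dist}(Kf,\Gamma)\ge c_fK$ for large $K$, with $c_f>0$, and $\Pro(U\in\Gamma)\le\La/(c_fK)^2$.

Suppose now that $f=0$. The intervals $\Gamma_l$ with $\tau_l>K^{-1/2}$ lie to the right of $K^{1/2}/2$, and for them we use Chebyshev's inequality. For the other ones we use Lemma \ref{small}, at the time $t=\tau_k(p-q)/2$. This gives
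\[
\Pro(U\in\Gamma)\le\frac\La K+c_\La\sum_{l:\ \tau_l\le K^{-1/2}}\Big(\frac{4N\tau_l}{p-q}\Big)^\kappa.
\]

In both cases the bound tends to zero as $K\to\infty$, and it depends neither on $\om$ nor on the solution. We conclude by dominated convergence on $D_\emptyset$.
\end{proof}

From now on, for each $N$, the number $K$ is the one given by Lemma \ref{stray} for $\e=1/(2L^2)$.

\subsection{A recursion along the tree}

We fix $n$ and a sign, and we write $u=u_n^\pm$. For $|\om|=k$ we introduce the normalized excess variances
\[
X_\om:=\frac1{\tau_k^2}\int_{\Delta(I_\om)}(a_n^\pm(u)-1)\,d\mu,\qquad
\eta_\om:=\frac1{\tau_k^2}\int_{D_\om}(a_n^\pm(u)-1)\,d\mu,
\]
and
\[
\phi_\om:=\frac1{R^2\tau_k^2}\int_{S_\om}(a_n^\pm(u)-1)\,d\mu.
\]
By \eqref{areas}, $\phi_\om$ is the average of $(a_n^\pm(u)-1)/L$ over $S_\om$, so that $0\le\phi_\om\le1$. Moreover $0\le X_\om\le L/16$, and $\E\,\eta_\om\le1/(2L)$ by Lemma \ref{stray}.

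From \eqref{split} we get $X_\om=R^2\phi_\om+\eta_\om+R^{-2}\sum_jX_{\om j}$. Since $N/R^2<1$, we can iterate this identity, and we obtain
\begin{equation}\label{expan}
X_\om=R^2\phi_\om+\sum_{j=1}^N\phi_{\om j}+r_\om+\bar\eta_\om,
\end{equation}
where
\[
r_\om:=\sum_{|\om'|\ge2}R^{2-2|\om'|}\phi_{\om\om'},\qquad
\bar\eta_\om:=\sum_{|\om'|\ge0}R^{-2|\om'|}\eta_{\om\om'}.
\]
There are $N^m$ words of length $m$, and $R=4N$. Together with $\bar\eta_\om\le L/16$, this yields
\begin{equation}\label{rest}
0\le r_\om\le R^2\sum_{m\ge2}\Big(\frac N{R^2}\Big)^m\le\frac18,\qquad
\E\,\bar\eta_\om\le\frac1L,\qquad\E\,\bar\eta_\om^2\le1.
\end{equation}

By Picard iteration, the restriction of $u$ to $\Delta(I)$ is measurable with respect to the noise in $\Delta(I)$. Therefore, for each $\om$,
\begin{equation}\label{indep}
\text{the pairs }\big(\phi_{\om j},\,Y(\Delta(I_{\om j}))\big),\quad j=1,\dots,N,\quad\text{are independent.}
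\end{equation}

\begin{Lemma}\label{bistable}
If $N$ is large enough, then for every $n\ge0$ and every word with $|\om|\le n$,
\[
\E\,\phi_\om\le1/N\quad\text{for }u_n^-,\qquad\qquad\E\,\phi_\om\ge1/2\quad\text{for }u_n^+.
\]
\end{Lemma}

\begin{proof}
Let $k=|\om|$ and $z\in S_\om$. Since $w(z)=K\tau_k$, we have
\[
\zeta:=Z(z)/\tau_k=R^ku(z)-K.
\]
By \eqref{causal}, the cone $\Delta(z)\subset\Delta(I_\om)$ meets only one of the rectangles of $S_\om$. By \eqref{areas}, that rectangle contributes at most $1$ to the normalized excess variance. Thus \eqref{qv}, \eqref{expan} and \eqref{rest} give
\begin{equation}\label{zeta}
\langle\zeta\rangle\le2+\sum_{j=1}^N\phi_{\om j}+\bar\eta_\om,\qquad\E\,\zeta^2\le N+3.
\end{equation}
We argue by backward induction on $k$, starting from $k=n$. All constants below are absolute.

\medskip
\noindent{\em Step 1. The solution $u_n^-$.} It is enough to show that $\Pro(a_n^-(u(z))\ne1)\le1/N$ for all $z\in S_\om$.

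If $k=n$, this event implies $u(z)\ge\tau_{n-1}K/2\ge2K\tau_n$, and hence $\zeta\ge K$. By \eqref{zeta}, its probability is at most $(N+3)/K^2\le1/N$.

If $k<n$, the event implies $|\zeta|>\theta$, because $\chi$ vanishes on $[-\theta,\theta]$ and the intervals $\Gamma_l$ are disjoint. We have $e^x\le1+2x$ on $[0,1]$. So \eqref{indep} and the induction hypothesis give
\[
\Pro\Big(\sum_j\phi_{\om j}>\theta\Big)\le e^{-\theta}(1+2/N)^N\le e^{2-\theta}.
\]
If $\sum_j\phi_{\om j}\le\theta$ and $\bar\eta_\om\le1$, then $\langle\zeta\rangle\le\theta+3$. By \eqref{rest} and the exponential inequality for continuous martingales,
\[
\Pro(|\zeta|>\theta)\le e^{2-\theta}+\frac1L+2\exp\Big(-\frac{\theta^2}{2\theta+6}\Big).
\]
As $\theta=N^{1/4}$ and $L\ge N^4$, this is less than $1/N$ for large $N$.

\medskip
\noindent{\em Step 2. The solution $u_n^+$.} It is enough to show that $\Pro(a_n^+(u(z))=1+L)\ge1/2$ for all $z\in S_\om$. By \eqref{zeta}, we have $\Pro(|\zeta|>N)\le(N+3)/N^2$. This settles the case $k=n$, since $\chi^+=1$ on $[-N,N]$.

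If $k<n$, we must also show that $\Pro(|\zeta|<2\theta)$ is small. Thanks to \eqref{causal}, we can write
\[
\zeta=\sum_{j=1}^N\xi_j+\zeta',\qquad\xi_j:=\frac1{\tau_k}\,Y(\Delta(I_{\om j})),
\]
where $\zeta'$ is the contribution of the rest of $\Delta(z)$. We have $\langle\zeta'\rangle\le1/16+1+\eta_\om$, so that $\E\,|\zeta'|^2\le2$.

The variables $\xi_j$ are centered, and they are independent by \eqref{indep}. Moreover $\langle\xi_j\rangle=R^{-2}(1/16+X_{\om j})$, and \eqref{expan} gives
\[
\phi_{\om j}\le\langle\xi_j\rangle\le2+\bar\eta_{\om j}.
\]
The induction hypothesis implies $\E\,\xi_j^2\ge1/2$. The Burkholder--Davis--Gundy inequality and \eqref{rest} imply $\E\,\xi_j^4\le c$. Hence, by the Berry--Esseen theorem, $\Pro(|\sum_j\xi_j|\le3\theta)\le c\,\theta/\sqrt N$. We conclude that
\[
\Pro(2\theta\le|\zeta|\le N)\ge1-\frac{c\,\theta}{\sqrt N}-\frac2{\theta^2}-\frac{N+3}{N^2},
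\]
which is larger than $1/2$ for large $N$.
\end{proof}

\subsection{Conclusion}

We fix $N\ge5$ as in Lemma \ref{bistable}, and we apply Lemma \ref{closure} to each of the sequences $u_n^+$ and $u_n^-$. Let $u^\pm$ be the limits. By Lemma \ref{small} and the portmanteau theorem,
\[
\Pro(|u^\pm(t,x)|<r)\le c_\La(r/t)^\kappa,\qquad r>0.
\]
Thus $u^\pm(t,x)\ne0$ almost surely, for every $t>0$ and $x$. The functions $a_n^\pm$ converge to $a$ locally uniformly on $\R\setminus\{0\}$, where $a$ is continuous. So $a_n^\pm(u_n^\pm(t,x))\to a(u^\pm(t,x))$ almost surely, and \eqref{ident} follows by Fubini's theorem and dominated convergence. This shows that $u^+$ and $u^-$ are both martingale solutions with variance $a$.

For every $k$ we pick a word $\om$ of length $k$, and we let $(t_k,x_k)$ be the point identified with $I_\om$. Then $t_k=\tau_k/2$, and $w(t_k,x_k)=0$ by \eqref{selfsim}. Therefore
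\[
\tau_k^{-2}\,\E\,|u_n^\pm(t_k,x_k)|^2=\frac1{16}+\E\,X_\om.
\]
For $n\ge k$, from \eqref{expan}, \eqref{rest} and Lemma \ref{bistable} we obtain
\[
\tau_k^{-2}\,\E\,|u_n^+(t_k,x_k)|^2\ge\frac{R^2}2=8N^2,
\]
and
\[
\frac1{16}\le\tau_k^{-2}\,\E\,|u_n^-(t_k,x_k)|^2\le\frac{R^2}N+N+2=17N+2.
\]
Thanks to \eqref{holder}, these bounds pass to the limit. Since $8N^2\ge2(17N+2)$, Theorem \ref{thmA} is proved. \qed

\begin{Remark}
The fields $u^\pm-w$ solve the wave equation with zero initial data and coefficient $(t,x,y)\mapsto\si(w(t,x)+y)$. Thus, for coefficients that also depend on $(t,x)$, uniqueness in law fails even for a string at rest.
\end{Remark}

\section{Uniqueness and the averaging limit}\label{sec6}

In this section we prove Theorem \ref{thmB}. We fix $\alpha<1/2$ such that $\alpha>\max\{2\delta,1/4\}$.

\subsection{Averaging along the free wave}

\begin{Lemma}\label{nem}
Let $f\in C(\T)$ satisfy \eqref{irr} with a constant $\rho$ in place of $\rho(t)$, and let $g,g'\in C^\alpha$. Then the occupation measure of $f+g$ is absolutely continuous. Moreover, for every bounded Borel function $b$,
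\begin{equation}\label{nemest}
\|b(f+g)-b(f+g')\|_{H^{-1/4}}\le c\,\rho\,\|b\|_\infty\,(1+[g']_\alpha)\,\|g-g'\|_{H^{1/4}}.
\end{equation}
\end{Lemma}

\begin{proof}
We first take $b\in C_b^\infty(\R)$, with $\|b\|_\infty\le1$. For $J\in\D_l$ we set $\beta_J(y):=\int_Jb(f(x)+y)\,dx$. Applying \eqref{irr} to the translates of $b$, we get
\begin{equation}\label{beta}
\|\beta_J^{(i)}\|_\infty\le\rho\,2^{il\delta}\,|J|,\qquad i=1,2.
\end{equation}
We write $g_l:=P_lg$, and we denote by $g_l(J)$ its value on an interval $J$ where it is constant. We have $g_l\to g$ uniformly and $|g_l-g_{l-1}|\le c\,[g]_\alpha2^{-l\alpha}$. Hence, for $I\in\D_j$,
\begin{equation}\label{tele}
\int_Ib(f+g)\,dx=\beta_I(g_j(I))+\sum_{l>j}\ \sum_{J\in\D_l,\,J\subset I}\big[\beta_J(g_l(J))-\beta_J(g_{l-1}(J))\big].
\end{equation}
By \eqref{beta}, the $l$-th term is bounded by $c\,\rho\,[g]_\alpha2^{-l(\alpha-\delta)}$, uniformly in $b$. This means that the occupation measure of $f+g$ is the limit in total variation of those of $f+g_l$. These are absolutely continuous by Remark \ref{rem1}, and the first statement follows.

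For any $\beta\in C^2_b(\R)$, if we set $d=y-y'$ and $\hat d=\hat y-\hat y'$, we have
\[
|\beta(y)-\beta(\hat y)-\beta(y')+\beta(\hat y')|\le\|\beta'\|_\infty|d-\hat d|+\|\beta''\|_\infty|y'-\hat y'|\,|\hat d|.
\]
This is seen by adding and subtracting $\beta(y'+\hat d)$. Now let $d_l:=P_l(g-g')$ and $\varDelta:=b(f+g)-b(f+g')$. If we subtract the identities \eqref{tele} for $g$ and $g'$ and use \eqref{beta}, we obtain the pointwise bound
\[
|P_j\varDelta|\le c\,\rho\,P_j\Big[2^{j\delta}|d_j|+\sum_{l>j}\Big(2^{l\delta}|d_l-d_{l-1}|+2^{l(2\delta-\alpha)}[g']_\alpha|d_{l-1}|\Big)\Big].
\]
By \eqref{poinc}, we have $\|d_l-d_{l-1}\|\le c\,2^{-l/4}\|g-g'\|_{H^{1/4}}$. Since $\delta<1/4$ and $2\delta<\alpha$, the series converges in $L^2$, and
\[
\|P_j\varDelta\|\le c\,\rho\,2^{j\delta}(1+[g']_\alpha)\,\|g-g'\|_{H^{1/4}}.
\]
For every $\varphi\in H^{1/4}$, again by \eqref{poinc},
\[
|\langle\varDelta,\varphi\rangle|=\Big|\langle P_0\varDelta,\varphi\rangle+\sum_{j\ge1}\langle P_j\varDelta,(P_j-P_{j-1})\varphi\rangle\Big|
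\le c\,\|\varphi\|_{H^{1/4}}\sum_{j\ge0}2^{-j/4}\|P_j\varDelta\|.
\]
This proves \eqref{nemest} for smooth $b$. If $b$ is only Borel, its mollifications $b_m$ converge to $b$ boundedly and almost everywhere. By the first statement, $b_m(f+g)\to b(f+g)$ in $L^2(\T)$, and the same is true for $g'$. So \eqref{nemest} passes to the limit.
\end{proof}

\subsection{A triangular square root of the covariance}

Let $m:\T\to[\la,\La]$ be measurable. Every leading block of the matrix $C_{kl}(m):=\langle m,e_ke_l\rangle$, $k,l\ge0$, has its spectrum in $[\la,\La]$. Hence there is a unique lower triangular matrix $\Sigma(m)$, with positive diagonal, such that $\Sigma(m)\Sigma(m)^\star=C(m)$. Its leading blocks are the Cholesky factors of the leading blocks of $C(m)$. In Appendix \ref{appA} we prove the following estimate.

\begin{Lemma}\label{chol}
For all measurable $m,m':\T\to[\la,\La]$,
\[
\sum_{k\ge0}(1+k)^{-3/2}\sum_{l\le k}|\Sigma_{kl}(m)-\Sigma_{kl}(m')|^2\le c_{\la,\La}\,\|m-m'\|^2_{H^{-1/4}}.
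\]
\end{Lemma}

Given a martingale solution $u=w+Z$, we define
\[
B^k_t:=\sum_{l\le k}\int_0^t\big(\Sigma(a(u(r)))^{-1}\big)_{kl}\,dM^l_r,\qquad k\ge0.
\]
By \eqref{brack} and L\'evy's theorem, the $B^k$ are independent Brownian motions in the given filtration. Equation \eqref{modes} becomes
\begin{equation}\label{newsys}
\langle Z(t),e_k\rangle=\sum_{l\le k}\int_0^ts_k(t-r)\,\Sigma_{kl}\big(a(w(r)+Z(r))\big)\,dB^l_r,\qquad k\ge0.
\end{equation}

\subsection{Conclusion}

{\em Uniqueness.} Let $u=w+Z$ and $u'=w+Z'$ be two martingale solutions. We use the Yamada--Watanabe construction, which makes the two solutions conditionally independent given their driving Brownian motions (see \cite{Ku,On}). Without changing the laws of $Z$ and $Z'$, we can thus assume that they are adapted to one filtration, and that they solve \eqref{newsys} with the same Brownian motions $B^k$ of that filtration.

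By \eqref{holder}, the map $t\mapsto Z'(t)$ is continuous in $C^\alpha$. Hence
\[
T_j:=\inf\{t\,:\,[Z'(t)]_\alpha\ge j\}\wedge T
\]
is a stopping time, and almost surely $T_j=T$ for large $j$. The function
\[
y(t):=\E\left(\mathbf 1_{\{t\le T_j\}}\|Z(t)-Z'(t)\|^2_{H^{1/4}}\right)
\]
is bounded, because $\alpha>1/4$. On the event $\{t\le T_j\}$, we can insert the factor $\mathbf 1_{\{r\le T_j\}}$ in the stochastic integrals in \eqref{newsys}. Moreover, $(1+k)^{1/2}s_k^2\le c_T(1+k)^{-3/2}$ on $[0,T]$. So the It\^o isometry, Lemma \ref{chol} and Lemma \ref{nem} give
\[
y(t)\le c\int_0^t\E\left(\mathbf 1_{\{r\le T_j\}}\|a(u(r))-a(u'(r))\|^2_{H^{-1/4}}\right)dr
\le c\,(1+j)^2\int_0^t\rho(r)^2\,y(r)\,dr.
\]
Since $\rho\in L^2(0,T)$, Gronwall's lemma implies $y=0$. Letting $j\to\infty$, we get $Z=Z'$. Thus $u$ and $u'$ have the same law.

\medskip
\noindent{\em Existence and convergence.} Assume that $a_n\in\A(\la,\La)$ converges weakly-$\ast$ to $a$, and that $u_n=w+Z_n$ is a martingale solution with variance $a_n$. Let $u=w+Z$ be a limit point given by Lemma \ref{closure}. For every $t$ such that \eqref{irr} holds and every smooth $\varphi$, Lemma \ref{nem} gives
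\[
\begin{aligned}
|\langle a_n(u_n(t))-a(u(t)),\varphi\rangle|\le{}&c_\varphi\,\rho(t)\,(1+[Z(t)]_\alpha)\,\|Z_n(t)-Z(t)\|_{H^{1/4}}\\
&+|\langle(a_n-a)(u(t)),\varphi\rangle|.
\end{aligned}
\]
The first term tends to zero almost surely. By Lemma \ref{nem}, the image of the measure $\varphi(x)\,dx$ under $u(t,\cdot)$ has a density in $L^1(\R)$. The second term is the modulus of the integral of $a_n-a$ against this density, so it also tends to zero. Hence \eqref{ident} holds, and $u$ is a martingale solution with variance $a$.

If we take for $a_n$ the mollifications of $a$, the functions $\sqrt{a_n}$ are Lipschitz continuous, and we obtain existence. For a general sequence $a_n$, uniqueness shows that all limit points have the same law. This completes the proof of Theorem \ref{thmB}. \qed

\section{An example}\label{sec7}

In this section we verify Hypothesis \ref{h2} for a Gaussian perturbation of arbitrary data in $\mathcal X^\gamma$, and we deduce Theorem \ref{thmC}. Estimates of this type are known for fractional Brownian motion \cite{CG,GG}. We give a direct proof for a periodic series.

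Given $\gamma\in(0,1/5)$, we fix
\[
\gamma<H<h<\min\{1/5,\ \gamma+1/50\},\qquad\delta:=0.22.
\]
For $j\ge2$ and $0\le k<2^j$, let $\vartheta_{j,k}$ be the piecewise linear function on $\T$, with nodes $2\pi2^{-j}\Z$, that equals $1$ at the $k$-th node and $0$ at the other ones. We have $\sum_k\vartheta_{j,k}^2\ge1/2$. With independent standard Gaussian variables $g_{j,k}$, we define
\[
\Phi:=\sum_{j\ge2}2^{-jH}\sum_kg_{j,k}\,\vartheta_{j,k}.
\]
The $C^{\gamma'}$ norm of the $j$-th term is at most $c\,2^{-j(H-\gamma')}\max_k|g_{j,k}|$. So $\|\Phi\|_{C^{\gamma'}}$ has all moments for every $\gamma'<H$, and the law of $(\Phi,\Phi')$ is tight in $\mathcal X^\gamma$.

Now we fix data in $\mathcal X^\gamma$, with free wave $w_0$. If we add $(\Phi,\Phi')$ to them, the free wave becomes $w(t,x)=w_0(t,x)+\Phi(x+t)$. For a dyadic interval $I$, let $\ell$ be the occupation measure of $w(t,\cdot)$ on $I$. Its Fourier transform is $\hat\ell(\xi)=\int_Ie^{\sqrt{-1}\,\xi w(t,x)}dx$.

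\begin{Lemma}\label{four}
For every $p\ge2$, uniformly in $t$ and $I$,
\[
\|\hat\ell(\xi)\|_{L^p(\Omega)}\le c_p\min\left\{|I|,\ |I|^{1/2}|\xi|^{-1/(2h)}\right\}.
\]
\end{Lemma}

\begin{proof}
The bound $|\hat\ell|\le|I|$ is enough unless $|\xi|\ge\max\{2,|I|^{-h}\}$. In that case we choose $j\ge2$ with $2^j\le|\xi|^{1/h}<2^{j+1}$, and we condition on all the variables $g_{j',k}$ with $j'\ne j$. The conditional mean of $\hat\ell(\xi)$ has modulus at most
\[
|I|\exp\left(-\xi^22^{-2jH}/4\right)\le|I|\exp\left(-|\xi|^{2-2H/h}/4\right)\le c\,|I|^{1/2}|\xi|^{-1/(2h)}.
\]
Moreover, $\hat\ell(\xi)$ depends on at most $c\,2^j|I|$ of the variables $g_{j,k}$, and changing one of them modifies it by at most $c\,2^{-j}$. By the bounded differences inequality, its deviation from the conditional mean has $L^p$ norm at most $c_p(2^{-j}|I|)^{1/2}$.
\end{proof}

Since $5h<1$, Lemma \ref{four} and the inequality of Minkowski, together with Plancherel's theorem, show that $\ell$ has a density in $H^2(\R)$, and
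\[
\big\|\,\|\ell^{(i)}\|_{L^2(\R)}\big\|_{L^p(\Omega)}\le c_p\,|I|^{1-(i+1/2)h},\qquad i=1,2.
\]
This density is supported in an interval of length at most $[w(t)]_\gamma|I|^\gamma$, and $[w(t)]_\gamma$ has all moments, uniformly in $t$. By the inequalities of Cauchy--Schwarz and H\"older, the variable $\rho_{i,I}(t):=\|\ell^{(i)}\|_{L^1(\R)}/|I|$ satisfies
\[
\|\rho_{i,I}(t)\|_{L^p(\Omega)}\le c_p\,|I|^{-ih-(h-\gamma)/2}\le c_p\,2^{0.21\,ij},\qquad I\in\D_j.
\]
We define $\rho(t):=\sup_{i,j}\sup_{I\in\D_j}2^{-ij\delta}\rho_{i,I}(t)$. An integration by parts shows that \eqref{irr} holds with this function. For $p>100$ we have
\[
\sup_{t\in[0,T]}\E\,\rho(t)^p\le c_p\sum_{j\ge0}2^j\,2^{-jp/100}<\infty.
\]
Thus $\rho\in L^2(0,T)$ almost surely, and the perturbed data satisfy Hypothesis \ref{h2}.

Finally, the smallest constant $\rho(t)$ allowed in \eqref{irr} is a supremum of continuous functions of $t$ and of the data. So the data that satisfy Hypothesis \ref{h2} with $\delta=0.22$ form a Borel set, and Theorem \ref{thmC} follows. \qed

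\appendix

\section{Proof of Lemma \ref{chol}}\label{appA}

For $n\ge1$, we denote by $C_n(m)$ and $\Sigma_n(m)$ the blocks with indices $0,\dots,2n$. We set $m_r:=m+r(m'-m)$ for $r\in[0,1]$. The matrix $\Sigma:=\Sigma_n(m_r)$ is a smooth function of $r$, and its operator norm and that of its inverse are at most $\La^{1/2}$ and $\la^{-1/2}$, respectively. If we differentiate the identity $\Sigma\Sigma^\star=C_n(m_r)$, we get
\[
Q+Q^\star=\Sigma^{-1}\,C_n(m'-m)\,(\Sigma^{-1})^\star,\qquad Q:=\Sigma^{-1}\partial_r\Sigma.
\]
The matrix $Q$ is lower triangular, so its Hilbert--Schmidt norm is at most that of $Q+Q^\star$. Integrating in $r$, we obtain
\[
\|\Sigma_n(m)-\Sigma_n(m')\|_{HS}\le\frac{\sqrt\La}\la\,\|C_n(m-m')\|_{HS}.
\]
The norm on the right can be computed in the basis of complex exponentials with frequencies $|k|\le n$. If $\hat f(k)$ are the Fourier coefficients of $f:=m-m'$, this gives
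\[
\|C_n(f)\|_{HS}^2=\sum_{|k|,|l|\le n}|\hat f(k-l)|^2\le(2n+1)\sum_{|k|\le2n}|\hat f(k)|^2.
\]
Since $\Sigma(m)$ is lower triangular, its rows with index at most $2n$ are entirely contained in $\Sigma_n(m)$. Grouping the rows dyadically, we bound the sum in Lemma \ref{chol} by
\[
c\sum_{j\ge0}2^{-3j/2}\,\|\Sigma_{2^j}(m)-\Sigma_{2^j}(m')\|_{HS}^2
\le c\sum_{j\ge0}2^{-j/2}\sum_{|k|\le2^{j+1}}|\hat f(k)|^2\le c\,\|f\|^2_{H^{-1/4}}.\qed
\]

\end{document}
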